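\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{props}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{problem*}{Palais' problem for operator spaces}

\numberwithin{equation}{section}

\newcommand{\tn}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
    \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}

\begin{document}

\title{Twisting Homogeneous Operator Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corr\^ea showed that the interpolation scales $(\min(\ell_p),\max(\ell_p))$, $1<p<\infty$, and $(R,C)$ induce completely singular and completely cosingular extensions. He deduced that being completely isomorphic to $OH$ is not a three space property, even among operator spaces isometric to $\ell_2$. We give a short proof of these results. It rests on one application of the maximum principle, and needs neither the computation of interpolated norms nor a duality theory for derived spaces. The proof also shows that his two extensions of $OH$ are not completely isomorphic to each other.
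\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}
Answering a question of Palais, Enflo, Lindenstrauss and Pisier \cite{ELP} found a Banach space which is not isomorphic to a Hilbert space, although it has a Hilbertian subspace with Hilbertian quotient. Kalton and Peck \cite{KP} gave another example, in which the quotient map is strictly singular and the inclusion is strictly cosingular. Their space is the derived space, in the sense of Rochberg and Weiss \cite{RW}, of the scale $(\ell_\infty,\ell_1)$ at $\theta=\frac12$.

Corr\^ea \cite{Correa} considered the same question for Pisier's operator Hilbert space $OH$.

\begin{problem*}
Let $E$ be an operator space whose underlying Banach space is isomorphic, or even isometric, to $\ell_2$. Suppose that a subspace $Y$ and the quotient $E/Y$ are both completely isomorphic to $OH$. Does it follow that $E$ is completely isomorphic to $OH$?
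\end{problem*}

He studied the sequence $0\to X_\theta\to dX_\theta\to X_\theta\to0$ induced by complex interpolation of a couple $(X_0,X_1)$ of operator spaces, and proved the following. (Our references to \cite{Correa} use the numbering of the arXiv version.)
\begin{enumerate}
\item[(I)] For the couples $(\min(\ell_p),\max(\ell_p))$, $1<p<\infty$, and $(R,C)$, the sequence is completely singular and completely cosingular for all $0<\theta<1$ \cite[Theorems 4.1 and 5.1]{Correa}.
\item[(II)] Both versions of Palais' problem have a negative answer \cite[Theorem 4.10 and Section 4.2]{Correa}. The isometric version follows a suggestion of Pisier.
\item[(III)] The extensions of $OH$ induced by $(\min(\ell_2),\max(\ell_2))$ and by $(R,C)$ are not completely isomorphically equivalent \cite[Theorem 5.4]{Correa}.
\end{enumerate}

The proof in \cite{Correa}, which is the only earlier one we know, begins by computing the norms of certain matrices in $\min(\ell_p)$, in $\max(\ell_p)$ and in the spaces between them. This produces extremal functions, which are fed into a two-sided estimate for the norm of $dX_\theta$. Singularity then comes from a saturation argument, and cosingularity from a duality theorem for derived operator spaces. The isometric case uses a second interpolation method and a theorem of Pisier and Qiu.

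We prove (I), (II) and (III) without these steps. If $X_0$ and $X_1$ are operator space structures on one Banach space, the elements of $dX_\theta$ are pairs $(x,y)$, and we show that the coordinate map $\pi(x,y)=y$ satisfies
\[
\|Id:X_0\to X_1\|_{cb}\le\exp\|\pi:dX_\theta\to X_\theta\|_{cb}.
\]
For homogeneous structures, a failure of any of the three statements would make $\pi$ completely bounded. Thus all we need to know about the couples in (I) is that they are homogeneous and that the identity is not completely bounded. A direct renorming takes care of the isometric case.

The examples are Corr\^ea's, and so are two ingredients that we keep: the test functions $\lambda^{\theta-z}x$, and the use of homogeneity together with complemented copies of $\ell_p$. The new point is to take for $\lambda$ the norm of the identity at a fixed matrix level, so that no extremal function has to be found. The way we use complemented subspaces is modelled on the classical arguments with subprojective and superprojective spaces \cite{Whitley}. The inequality above is a quantitative relative of results saying that a bounded differential forces $X_0=X_1$, due to Cwikel, Jawerth, Milman and Rochberg \cite{CJMR} for the $(\theta,1)$-method and to Kalton \cite{Kalton} for K\"othe spaces. For general Banach couples that implication is posed as a problem in \cite{CCFG}, and we do not address it.

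Section \ref{sec:2} contains the construction and the inequality. Statement (I) is proved in Section \ref{sec:3}. Statement (II) and a stronger form of (III) are proved in Section \ref{sec:4}. In Section \ref{sec:5} we apply the method to two questions from \cite{Correa}. No result of \cite{Correa} is used.

\subsection{Operator spaces}
Scalars are complex, and \cite{PisierBook} is our reference for the facts in this subsection. We abbreviate ``completely bounded'' to c.b., and write $T_n$ for the entrywise action of a map $T$ on $n\times n$ matrices. An operator space structure on a Banach space $X$ is required to give the norm of $X$ at the first level. Every such structure satisfies
\begin{equation}\label{eq:entries}
\max_{i,k}\|x_{ik}\|\le\|x\|\le\sum_{i,k}\|x_{ik}\|,\qquad x\in M_n(X).
\end{equation}
It is \emph{homogeneous} if $\|a\|_{cb}=\|a\|$ for all $a\in B(X)$.

The smallest and the largest structures on $X$ are $\min(X)$ and $\max(X)$. A bounded map into $\min(X)$, or out of $\max(X)$, is c.b.\ with the same norm, so both are homogeneous. Moreover,
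\[
\|x\|_{\min(X)}=\sup\{\|\xi_n(x)\|_{M_n}:\xi\in X^*,\ \|\xi\|\le1\}.
\]
The row and column structures on $\ell_2$ are also homogeneous. For $x=\sum x_k\otimes e_k$ with $x_k\in M_n$, they are given by
\begin{equation}\label{eq:RC}
\|x\|_R=\Big\|\sum x_kx_k^*\Big\|^{1/2},\qquad \|x\|_C=\Big\|\sum x_k^*x_k\Big\|^{1/2}.
\end{equation}
Of $OH$ we use only Pisier's completely isometric identities \cite{PisierOH}
\begin{equation}\label{eq:OH}
OH=(\min(\ell_2),\max(\ell_2))_{\frac12}=(R,C)_{\frac12}.
\end{equation}

\section{Complete twisted sums induced by complex interpolation}\label{sec:2}

\subsection{Basic definitions}
We follow the terminology of \cite{Correa}. A c.b.\ map $P$ from $Y$ onto $E$ is a \emph{complete surjection} if the induced map $Y/\ker P\to E$ is a complete isomorphism.

\begin{definition}
An exact sequence of operator spaces
\[
0\longrightarrow Y\overset{j}{\longrightarrow}D\overset{q}{\longrightarrow}Z\longrightarrow0
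\]
is an \emph{extension sequence} if $j$ is a complete isomorphism onto its range and $q$ is a complete surjection. Such a sequence is
\begin{enumerate}
\item \emph{completely trivial} if $j$ has a c.b.\ left inverse;
\item \emph{completely singular} if there is no closed infinite dimensional subspace of $D$ on which $q$ is a complete isomorphism onto its range;
\item \emph{completely cosingular} if there is no complete surjection $Q$ from $D$ onto an infinite dimensional operator space $E$ such that $Qj:Y\to E$ is also a complete surjection.
\end{enumerate}
\end{definition}

If $q$ has a c.b.\ right inverse $\sigma$, then the sequence is completely trivial, because $j^{-1}(Id-\sigma q)$ is a c.b.\ left inverse of $j$.

\subsection{The derived space}
Let $X_0$ and $X_1$ be operator space structures on a Banach space $X\ne0$, with matrix norms $\|\cdot\|_0$ and $\|\cdot\|_1$. Let $0<\theta<1$ and $\mathbb S=\{z:0\le\operatorname{Re}z\le1\}$. For this couple, Calder\'on's space $\mathcal F$ consists of the bounded continuous functions $\mathbb S\to X$ that are analytic in the interior, and its matrix norms are
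\[
\|f\|=\sup_{t\in\mathbb R}\max\{\|f(it)\|_0,\|f(1+it)\|_1\},\qquad f\in M_n(\mathcal F).
\]
The interpolation space $X_\theta$ and the \emph{derived space} $dX_\theta$ are the quotients of $\mathcal F$ with matrix norms
\begin{align*}
\|x\|_\theta&=\inf\{\|f\|:f(\theta)=x\},\\
\|(x,y)\|_d&=\inf\{\|f\|:f(\theta)=x,\ f'(\theta)=y\}.
\end{align*}
Put $j(y)=(0,y)$, $q(x,y)=x$ and $\pi(x,y)=y$. The \emph{derived sequence} is
\begin{equation}\label{eq:derived}
0\longrightarrow X_\theta\overset{j}{\longrightarrow}dX_\theta\overset{q}{\longrightarrow}X_\theta\longrightarrow0.
\end{equation}

Fix a conformal map $\varphi$ from the interior of $\mathbb S$ onto the unit disc, with $\varphi(\theta)=0$ and $\varphi'(\theta)>0$, and let $\beta=1/\varphi'(\theta)$. The map $\varphi$ extends continuously to $\mathbb S$, with $|\varphi|=1$ on $\partial\mathbb S$. We shall use the maximum principle in the following form: a bounded continuous function from $\mathbb S$ to a Banach space, analytic in the interior, has the same supremum norm on $\mathbb S$ as on $\partial\mathbb S$.

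The next lemma is standard (compare \cite{RW} and \cite[Section 3]{Correa}).

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[a)] As Banach spaces, $X_\theta=X$ isometrically and $dX_\theta=X\times X$ isomorphically. In particular, $\pi$ is bounded.
\item[b)] For $x,y\in M_n(X)$ we have $\|(0,y)\|_d=\beta\|y\|_\theta$ and $\|x\|_\theta=\inf_y\|(x,y)\|_d$. Hence \eqref{eq:derived} is an extension sequence.
\item[c)] If $X_0$ and $X_1$ are homogeneous, then so is $X_\theta$, and for every $a\in B(X)$ the map $\tilde a(x,y)=(ax,ay)$ is c.b.\ on $dX_\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) For $f\in\mathcal F$, the maximum principle and Cauchy's estimate give $\|f(\theta)\|\le\|f\|$ and $\|f'(\theta)\|\le\|f\|/\min\{\theta,1-\theta\}$. For the reverse inequalities use the constant function $x$ and the function $x+\beta\varphi y$.

b) The functions in $M_n(\mathcal F)$ that vanish at $\theta$ are those of the form $f=\beta\varphi g$ with $g\in M_n(\mathcal F)$. For them $f'(\theta)=g(\theta)$ and $\|f\|=\beta\|g\|$. This gives the first equality, and the second holds by definition.

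c) The map $f\mapsto a\circ f$ has c.b.\ norm at most $\|a\|$ on $\mathcal F$, and it induces $a$ and $\tilde a$ on the two quotients.
\end{proof}

\subsection{Nontriviality}
All our results come from the following estimate.

\begin{lemma}\label{lem:key}
If $\pi:dX_\theta\to X_\theta$ is c.b.\ and $K=\|\pi\|_{cb}$, then
\[
\|Id:X_0\to X_1\|_{cb}\le e^K.
\]
\end{lemma}

\begin{proof}
Fix $n$, and let $\lambda$ be the norm of $Id:M_n(X_0)\to M_n(X_1)$. By \eqref{eq:entries}, $1\le\lambda\le n^2$.

If $g\in M_n(\mathcal F)$, then $\|\lambda^{z-1}g(z)\|_1\le\|g\|$ on both lines of $\partial\mathbb S$, and therefore also at $z=\theta$. It follows that
\begin{equation}\label{eq:lower}
\|x\|_1\le\lambda^{1-\theta}\|x\|_\theta,\qquad x\in M_n(X).
\end{equation}
Now take $x\in M_n(X)$ with $\|x\|_0\le1$, so that $\|x\|_1\le\lambda$. The function $f(z)=\lambda^{\theta-z}x$ satisfies $\|f\|\le\lambda^\theta$ and $f'(\theta)=-(\log\lambda)x$. By \eqref{eq:lower} and the hypothesis on $\pi$,
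\[
(\log\lambda)\|x\|_1\le\lambda^{1-\theta}\|f'(\theta)\|_\theta\le\lambda^{1-\theta}K\|f\|\le K\lambda .
\]
The supremum over $x$ of the left side is $\lambda\log\lambda$. Hence $\log\lambda\le K$, whatever $n$ is.
\end{proof}

\begin{props}\label{prop:nontrivial}
Suppose that $X_0$ and $X_1$ are homogeneous and that $Id:X_0\to X_1$ is not c.b. Then $\pi$ is not c.b., and \eqref{eq:derived} is not completely trivial.
\end{props}

\begin{proof}
The first assertion is Lemma \ref{lem:key}. A c.b.\ left inverse of $j$ would have the form $r(x,y)=ax+y$, where $ax=r(x,0)$. By Lemma \ref{lem:basic}, $a$ would be bounded on $X$, hence c.b.\ on $X_\theta$. Then $\pi=r-aq$ would be c.b.
\end{proof}

\section{Homogeneous structures on $\ell_p$}\label{sec:3}

\begin{theorem}\label{teo:main}
Let $1\le p<\infty$, and let $X_0$ and $X_1$ be homogeneous operator space structures on $\ell_p$ such that $Id:X_0\to X_1$ is not c.b. For every $0<\theta<1$ the derived sequence is completely singular. If $p>1$, it is also completely cosingular.
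\end{theorem}

We need Pe\l czy\'nski's lemma (\cite{Pel}, or \cite[Proposition 2.a.2]{LT}): for $1\le p<\infty$, each closed infinite dimensional subspace $W$ of $\ell_p$ contains an isomorphic copy of $\ell_p$ that is complemented in $\ell_p$. In other words,
\begin{equation}\label{eq:Pel}
\text{there are }u,v\in B(\ell_p)\text{ with }vu=Id\text{ and }u(\ell_p)\subset W.
\end{equation}

\begin{proof}[Proof of Theorem \ref{teo:main}]
We show that a failure of either property makes \eqref{eq:derived} completely trivial, against Proposition \ref{prop:nontrivial}. Recall that operators on $\ell_p$ act as c.b.\ maps on $X_\theta$ and $dX_\theta$, by Lemma \ref{lem:basic} c).

\emph{Singularity.} Suppose that $q$ maps a closed infinite dimensional subspace of $dX_\theta$ completely isomorphically onto $W\subset X_\theta$, and let $s:W\to dX_\theta$ be the inverse map. Choose $u,v$ as in \eqref{eq:Pel}. Then $\tilde vsu$ is a c.b.\ right inverse of $q$, since
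\[
q\,\tilde vsu=vqsu=vu=Id.
\]

\emph{Cosingularity.} Let $p>1$ and $\frac1p+\frac1{p'}=1$. Suppose that $Q:dX_\theta\to E$ is c.b., that $P=Qj$ is a complete surjection and that $\dim E=\infty$. Since $P$ is onto, $P^*(E^*)$ is a closed infinite dimensional subspace of $\ell_{p'}$. Apply \eqref{eq:Pel} to it and take adjoints. We obtain $u,v\in B(\ell_p)$ such that $vu=Id$ and the range of $v^*$ lies in $P^*(E^*)$. Thus $v$ vanishes on $\ker P$. As $v$ is c.b.\ and $P$ is a complete surjection, $v=wP$ for a c.b.\ map $w:E\to X_\theta$. Then $wQ\tilde u$ is a c.b.\ left inverse of $j$, since
\[
wQ\tilde u\,j=wQju=vu=Id.\qedhere
\]
\end{proof}

Statement (I) is a special case.

\begin{corol}\label{cor:examples}
The couples $(R,C)$ and $(\min(\ell_p),\max(\ell_p))$, $1<p<\infty$, satisfy the hypotheses of Theorem \ref{teo:main}. Their derived sequences are therefore completely singular and completely cosingular for every $0<\theta<1$.
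\end{corol}

\begin{proof}
Let $x$ be the $n\times n$ matrix with first column $e_1,\dots,e_n$ and all other entries zero. By \eqref{eq:RC}, $\|x\|_R=1$ and $\|x\|_C=\sqrt n$, which settles the first couple. For the second, write $t_+=\max\{t,0\}$. Then
\[
\|x\|_{\min(\ell_p)}=\sup_{\|\xi\|_{p'}\le1}\Big(\sum_{k\le n}|\xi_k|^2\Big)^{1/2}=n^{(1/p-1/2)_+}.
\]
Truncation to the first $n$ coordinates has norm $n^{(1/2-1/p)_+}$ from $\ell_p$ to $\ell_2$, and so has the same c.b.\ norm from $\max(\ell_p)$ to $C$. Hence $\sqrt n\le n^{(1/2-1/p)_+}\|x\|_{\max(\ell_p)}$, and
\[
\|x\|_{\max(\ell_p)}/\|x\|_{\min(\ell_p)}\ge n^{1/2-|1/p-1/2|}\longrightarrow\infty.\qedhere
\]
\end{proof}

\section{Complete extensions of $OH$}\label{sec:4}

In this section $\theta=\frac12$. As in \cite{Correa}, $do(\ell_2)$ and $dOH$ denote the derived spaces of $(\min(\ell_2),\max(\ell_2))$ and of $(R,C)$. For both couples $X_\theta=OH$, by \eqref{eq:OH}, and $\pi$ is not c.b., by Corollary \ref{cor:examples} and Proposition \ref{prop:nontrivial}. Let $D$ be either of the two derived spaces.

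\subsection{The isomorphic problem}

\begin{theorem}\label{teo:isomorphic}
The space $D$ is isomorphic to $\ell_2$, and both $j(OH)$ and $D/j(OH)$ are completely isometric to $OH$. However, $D$ is not completely isomorphic to $OH$.
\end{theorem}

\begin{proof}
The first sentence follows from parts a) and b) of Lemma \ref{lem:basic}. By part c), $OH$ is homogeneous, so every bounded operator on a completely isomorphic copy of $OH$ is c.b. But the operator $j\pi$ on $D$ is bounded and is not c.b.
\end{proof}

\subsection{The isometric problem}
Taking a maximum with the norms of $\min(H)$ is a familiar way to make an operator space isometric to a Hilbert space $H$. We arrange it so that the subspace and the quotient remain completely isometric to $OH$.

\begin{theorem}\label{teo:isometric}
There is an operator space structure $\tn{\cdot}$ on the vector space $D$, with $\frac12\|\cdot\|_d\le\tn{\cdot}\le\|\cdot\|_d$ at every matrix level, for which $D$ is isometric to $\ell_2$ and both $j(OH)$ and $D/j(OH)$ are completely isometric to $OH$.
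\end{theorem}

\begin{proof}
Let $H=\ell_2\oplus_2\ell_2$, and define a bijection $U:D\to H$ by $U(x,y)=(x,\frac\beta2y)$. We claim that
\begin{equation}\label{eq:Hilbert}
\tfrac12\|(x,y)\|_d\le\|U(x,y)\|_H\le\|(x,y)\|_d,\qquad x,y\in\ell_2.
\end{equation}
If $f(\theta)=x$ and $f'(\theta)=y$, the first two Taylor coefficients of $f\circ\varphi^{-1}$ are $x$ and $\beta y$. Parseval's identity gives $\|x\|^2+\beta^2\|y\|^2\le\|f\|^2$, and the right inequality follows. For the left one, choose $|c|=1$ with $\langle cx,y\rangle$ real, and put
\[
f=(1-c^2\varphi^2)x+\beta\varphi y.
\]
Then $f(\theta)=x$ and $f'(\theta)=y$. On $\partial\mathbb S$ we have $f/\varphi=itcx+\beta y$, where $t=-2\operatorname{Im}(c\varphi)\in[-2,2]$. Since $\langle itcx,y\rangle$ is purely imaginary, $\|f\|^2\le4\|x\|^2+\beta^2\|y\|^2$. This proves \eqref{eq:Hilbert}.

For $x,y\in M_n(\ell_2)$ define
\[
\tn{(x,y)}=\max\big\{\tfrac12\|(x,y)\|_d,\ \|x\|_{OH},\ \|U_n(x,y)\|_{\min(H)}\big\}.
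\]
This is the structure of a subspace of an $\ell_\infty$-sum of three operator spaces. By \eqref{eq:Hilbert}, at the first level it equals $\|U(x,y)\|_H$, and $U:D\to\min(H)$ is completely contractive for $\|\cdot\|_d$. Consequently
\[
\max\{\tfrac12\|(x,y)\|_d,\|x\|_{OH}\}\le\tn{(x,y)}\le\|(x,y)\|_d .
\]
Taking the infimum over $y$ shows that the quotient is still $OH$. Finally, $\|y\|_{\min(\ell_2)}\le\|y\|_{OH}$, so Lemma \ref{lem:basic} b) gives $\tn{(0,y)}=\frac\beta2\|y\|_{OH}$. Thus $\frac2\beta j$ is a complete isometry.
\end{proof}

The renormed space is completely isomorphic to $D$ through the identity. Hence it is not completely isomorphic to $OH$, and its extension sequence is completely singular and completely cosingular. This completes the proof of (II).

\subsection{The two solutions are different}
A completely isomorphic equivalence of two extension sequences includes a complete isomorphism between their middle spaces. The following theorem therefore contains (III).

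\begin{theorem}\label{teo:different}
The operator spaces $do(\ell_2)$ and $dOH$ are not completely isomorphic.
\end{theorem}

\begin{proof}
Write $x^T$ for the transpose of a matrix. If $\|\cdot\|$ is an operator space structure on $X$, then so is $x\mapsto\|x^T\|$. By extremality, transposition is isometric on $M_n(\min(\ell_2))$ and $M_n(\max(\ell_2))$, and hence on $M_n(do(\ell_2))$.

On the other hand, $\|x^T\|_R=\|x\|_C$ by \eqref{eq:RC}. For the couple $(R,C)$, the map sending $f$ to the function $z\mapsto f(1-z)^T$ is therefore an isometric involution of $M_n(\mathcal F)$. It follows that
\[
\|(x,-y)\|_d=\|(x^T,y^T)\|_d\qquad\text{in }M_n(dOH).
\]

Suppose that $B:dOH\to do(\ell_2)$ is a complete isomorphism, and let $L=\|B\|_{cb}\|B^{-1}\|_{cb}$. As $B_n$ commutes with transposition, the latter has norm at most $L$ on $M_n(dOH)$. Then
\[
2\beta\|y\|_{OH}=\|(x,y)-(x,-y)\|_d\le(1+L)\|(x,y)\|_d
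\]
for every $n$. So $\pi$ is c.b.\ on $dOH$, a contradiction.
\end{proof}

\section{Some questions}\label{sec:5}

Question 7.3 of \cite{Correa} asks for which Banach spaces $X$ the derived sequence of $(\min(X),\max(X))$ fails to be completely trivial, and for which it is completely singular or cosingular. Paulsen proved that $Id:\min(X)\to\max(X)$ is not c.b.\ when $\dim X=\infty$ \cite[Theorem 14.3]{Paulsen}. With this fact, Proposition \ref{prop:nontrivial} answers the first part of the question, and Theorem \ref{teo:main} applies to $\ell_1$.

\begin{corol}
For every infinite dimensional Banach space $X$ and every $0<\theta<1$, the derived sequence of $(\min(X),\max(X))$ is not completely trivial. For $X=\ell_1$ it is completely singular.
\end{corol}

An operator space is $Y$-\emph{completely saturated} if each of its closed infinite dimensional subspaces contains a completely isomorphic copy of $Y$. The next statement is proved in \cite[Propositions 4.11 and 4.12]{Correa} for $p>1$. For $p=1$ its second half is left open there.

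\begin{props}
Let $1\le p<\infty$, $0<\theta<1$ and $(X_0,X_1)=(\min(\ell_p),\max(\ell_p))$. Then $X_\theta$ is $X_\theta$-completely saturated, and $dX_\theta$ is not.
\end{props}

\begin{proof}
The maps in \eqref{eq:Pel} are c.b.\ on $X_\theta$, so $u$ embeds $X_\theta$ completely isomorphically into $W$. This proves the first half.

Suppose that $Tx=(ax,0)$ is a completely isomorphic embedding of $X_\theta$ into the closed subspace $\ker\pi$ of $dX_\theta$. Then $a$ is an isomorphism from $\ell_p$ onto a subspace $W$. With $u,v$ as in \eqref{eq:Pel}, the operator $a^{-1}u$ is bounded on $\ell_p$, hence c.b.\ on $X_\theta$. So $\tilde vTa^{-1}u$, which sends $x$ to $(x,0)$, is a c.b.\ right inverse of $q$. This contradicts Proposition \ref{prop:nontrivial}.
\end{proof}

Our proof of Theorem \ref{teo:main} depends on a supply of complemented subspaces, and it does not settle the second part of Corr\^ea's question.

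\begin{question}
Is the derived sequence of $(\min(X),\max(X))$ completely singular and completely cosingular for every infinite dimensional Banach space $X$?
\end{question}

\end{document}
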